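\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}

\def\F{\mathbb F}
\def\PP{\mathbb P}
\def\C{\mathcal C}
\def\mX{\mathcal X}
\def\fp{\mathfrak p}
\def\fq{\mathfrak q}
\def\fb{\mathfrak b}
\def\fm{\mathfrak m}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\NN}{N}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}

\title{Non-extendable MRD codes in every extension degree $m\ge5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $\F_{q^m}$-linear MRD code of length $n<m$ and dimension $k$ is non-extendable if it is not a puncturing of an MRD code of length $n+1$. Infinite families of such codes were known for $m=5$ and $k=2$. We prove that two-dimensional non-extendable codes exist for every prime power $q$ and every odd $m\ge5$. For $q$ large with respect to $m$, we obtain non-extendable codes for every $m\geq5$ and $2\le k\le m/2$, apart from two pairs $(k,m)$. For $q$ large and $m$ even, we obtain two-dimensional ones of length $m/2+2$, within one of the Blokhuis--Lavrauw lower bound. Along the way we show that, over large fields, MRD codes of length $m$ remain MRD under most extensions of the base field.
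\end{abstract}

\section{Introduction}

Maximum rank distance (MRD) codes go back to Delsarte \cite{Del} and Gabidulin \cite{Gab}. An $[n,k]_{q^m/q}$ code with $n\le m$ is MRD if its minimum rank distance is $n-k+1$. Puncturing preserves this property, and it is natural to ask whether all MRD codes arise by puncturing those of length $m$. This fails exactly when there is a \emph{non-extendable} code: an MRD code of length $n<m$ which is not a puncturing of an MRD code of length $n+1$.

For $k=2$, non-extendable codes correspond to subspaces of $\F_{q^m}^2$ which are maximally scattered but not maximum scattered. Blokhuis and Lavrauw \cite{BL} proved that the dimension of such a subspace is at least $\lceil m/2\rceil+1$. There are none for $m\le4$ \cite[Proposition 3.2]{BGMN}, and an example for $(q,m)=(2,6)$ was found by computer; see \cite{Lav}.

The first infinite family is due to Bartoli, Giannoni, Marino and Neri \cite{BGMN}. It consists of $[4,2,3]_{q^5/q}$ codes with $q=3^{2h+1}$, $h>1$. Their proof runs through the list of candidate maximum scattered subspaces of $\F_{q^5}^2$ in \cite{LLZ}. They observe that the restriction on $q$ can be lifted if two families in that list are empty, which Longobardi and Pepe \cite{LP} have since proved. No such list is available for $m>5$. To our knowledge, the only other recorded example is the $[6,3,4]_{2^7/2}$ code in \cite{BGMN}.

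In this paper we prove the following results, without using any classification of scattered subspaces.
\begin{itemize}
\item For \emph{every} prime power $q$ and every odd $m\ge5$, there is a two-dimensional non-extendable code (Theorem \ref{Th:odd}). We also answer Problem (ii) of \cite[Section 5]{BGMN} for odd $m\geq5$ (Corollary \ref{Cor:problem}).
\item For every even $m\ge6$ and all sufficiently large $q$, there is a non-extendable $[m/2+2,2]_{q^m/q}$ code (Theorem \ref{Th:even}). So the bound of \cite{BL} is sharp up to one.
\item For $m\ge5$, $2\le k\le m/2$, $(k,m)\ne(4,10),(5,14)$ and all sufficiently large $q$, there is a non-extendable code of dimension $k$ (Theorem \ref{Th:allk}). This gives infinite families with $k\geq3$, as suggested in Problem (iv) of \cite{BGMN}.
\end{itemize}
The last result rests on Theorem \ref{Th:stable}: for large $q$, an $[m,k]_{q^m/q}$ MRD code remains MRD when $\F_q$ is replaced by $\F_{q^\ell}$, for any prime $\ell>k$ not dividing $m$. The cases that we leave open are listed in Section \ref{Sec:final}.

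\section{Preliminaries}

Throughout, $q$ is a power of the prime $p$, $L=\F_{q^m}$, $K=\overline{\F}_q$, and $\sigma$ is the automorphism $x\mapsto x^q$ of $K$. We say that $q$ is \textbf{large} if it exceeds a constant depending only on $m$.

\subsection{Scattered subspaces and rank metric codes}

An $[n,k]_{q^m/q}$ code is a $k$-dimensional $L$-subspace $\C$ of $L^n$. We always assume $n\le m$. Let $M$ be a generator matrix of $\C$, and let $U\le L^k$ be the $\F_q$-span of its columns. The following conditions are equivalent \cite{Gab,ZZ}:
\begin{itemize}
\item $\C$ is MRD;
\item $\det(MW)\ne0$ for every $W\in\F_q^{n\times k}$ of rank $k$;
\item $\dim_{\F_q}U=n$ and $U$ is \textbf{$(k-1)$-scattered}, that is, any $k$ vectors of $U$ which are independent over $\F_q$ are independent over $L$.
\end{itemize}
For $k=2$ we say \textbf{scattered}. A scattered subspace of $L^2$ has dimension at most $m$. It is \textbf{maximum scattered} if equality holds, and \textbf{maximally scattered} if it lies in no larger scattered subspace.

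A \textbf{puncturing} of $\C$ is a code generated by $MA$, where $A\in\F_q^{n\times n'}$ has rank $n'\ge k$. It corresponds to a subspace of $U$. Suppose that an $[n_0,k]_{q^m/q}$ MRD code is not a puncturing of any MRD code of length $m$. By extending it for as long as possible, we reach a non-extendable code of some length $n$ with $n_0\le n<m$.

\subsection{Codes as points of a Grassmannian}\label{Sec:Grass}

Let $G=G(k,n)$ be the Grassmannian of $k$-subspaces of $K^n$, in its Pl\"ucker embedding. Its dimension and codimension are
$$N=k(n-k),\qquad \kappa=\tbinom nk-1-N.$$
The degree of $G(2,t+2)$ is the Catalan number $C_t=\frac1{t+1}\binom{2t}t$.

Let $\Gamma\in G$ be the row space of a matrix $\pi$, regarded as a map $K^n\to K^k$. The \textbf{Schubert divisor}
$$H_\Gamma=\{P\in G:\pi|_P\text{ is singular}\}$$
is irreducible. It is the hyperplane section defined by the Pl\"ucker vector of $\Gamma$, and $P\in H_\Gamma$ if and only if $\Gamma\in H_P$. It is smooth at $P$ exactly when $\pi|_P$ has rank $k-1$. The conormal vectors so obtained are all the rank one matrices in the cotangent space $K^{k\times(n-k)}$ of $G$ at $P$. Hence through any point there are $N$ Schubert divisors meeting transversally.

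For a code $\C\in G(L)$ we put
$$X(\C)=\bigcap_{i=0}^{m-1}H_{\sigma^i\C}.$$
This variety is defined over $\F_q$, and $\C$ is MRD if and only if $X(\C)(\F_q)=\emptyset$. The map $P\mapsto P^\perp$ identifies $X(\C)$ with $X(\C^\perp)$.

\begin{definition}
Let $\ell$ be a prime not dividing $m$. The code $\C$ is \textbf{$\ell$-stable} if $X(\C)(\F_{q^\ell})=\emptyset$. Equivalently, $M$ generates an $[n,k]_{q^{m\ell}/q^\ell}$ MRD code.
\end{definition}

Every puncturing of an $\ell$-stable code is $\ell$-stable.

\subsection{Tools from algebraic geometry}

We use the following results. Implied constants depend only on the dimensions and degrees involved.

\begin{enumerate}[(F1)]
\item \emph{Lang--Weil} \cite{LW}. An absolutely irreducible projective variety of dimension $s$ over $\F_Q$ has $Q^s+O(Q^{s-1/2})$ rational points. Any variety of dimension at most $s$ has $O(Q^s)$.

\item \emph{B\'ezout.} The degrees of the irreducible components of an intersection of two projective varieties add up to at most the product of the two degrees.

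\item \emph{Chebotarev}; see \cite{Ent}. Consider a finite \'etale cover of degree $d$ of an absolutely irreducible variety over $\F_q$, both of bounded complexity. Suppose that its geometric monodromy group contains $A_d$ and that $q$ is sufficiently large. Then all even cycle types, or all odd cycle types, occur as the action of $\sigma$ on the fibre over a rational point.

\item \emph{General position} (\cite[Lemma 1.1]{Rat} and \cite[Theorem IV.3.9]{Har}). In any characteristic, a general hyperplane section of a smooth irreducible nondegenerate curve in $\PP^r$, $r\ge3$, is in linearly general position.

\item \emph{Fulton's congruence} \cite{Ful}. If $Y$ is a projective scheme over $\F_q$, then $|Y(\F_q)|$ is congruent modulo $p$ to the alternating sum of the traces of the $q$-Frobenius on the spaces $H^i(Y,\mathcal O_Y)$.

\item \emph{Frobenius splitting} \cite[Sections 1.2 and 1.3]{BK}. Let $G$ be a smooth projective variety and $\Delta\in H^0(G,\omega_G^{-1})$. There is a $p^{-1}$-linear map $\varphi:\mathcal O_G\to\mathcal O_G$ which, on a chart isomorphic to affine space with coordinates $z$, is given up to a constant by
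\begin{equation}\label{Eq:phi}
\varphi(g)=\Phi(\Delta^{p-1}g).
\end{equation}
Here $\Phi(az^\alpha)=a^{1/p}z^{(\alpha+\mathbf 1)/p-\mathbf 1}$ if all exponents are integers, and $\Phi(az^\alpha)=0$ otherwise. An ideal $I$, or the subscheme it defines, is \textbf{compatible} if $\varphi(I)\subseteq I$. The divisor of $\Delta$ is compatible. If $\varphi(1)\ne0$, then compatible ideals are radical, and their sums, intersections and minimal primes are compatible.
\end{enumerate}

The genericity conditions used in Section \ref{Sec:large} define constructible sets over $\mathbb Z$. So the sets where they fail lie in hypersurfaces whose degrees are bounded independently of $p$. Hence, for large $q$, a condition which holds for a general point of $G^s$, with $s\le m$, holds for $(P,\sigma P,\ldots,\sigma^{s-1}P)$ for some $P\in G(\F_{q^s})$.

\section{Maximally scattered subspaces in $\F_{q^m}^2$ for odd $m$}

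In this section $q$ is arbitrary. For $u,v\in L^2$ and $c\in L^*$, put
$$[u,v]=u_1v_2-u_2v_1,\qquad B_c(u,v)=\Tr_{q^m/q}(c[u,v]).$$
We call an $\F_q$-subspace of $L^2$ \textbf{isotropic} if one of the alternating forms $B_c$ vanishes identically on it.

The count in the next proof is the classical one showing that quadratic APN functions in odd dimension are almost bent \cite{CCZ}; see also \cite{DG}.

\begin{proposition}\label{Prop:obstruction}
Let $m$ be odd. An isotropic subspace of dimension at least $(m+3)/2$ is not contained in any maximum scattered subspace of $L^2$.
\end{proposition}
\begin{proof}
Let $W$ be maximum scattered, and let $r_c$ be the dimension of the radical of $B_c|_W$. For $0\ne u\in W$, the map $w\mapsto[u,w]$ on $W$ has kernel $\F_qu$, so its image is a hyperplane of $L$. Thus $u$ lies in the radical of $B_c|_W$ for exactly $q-1$ values $c\in L^*$, and
$$\sum_{c\in L^*}(q^{r_c}-1)=(q^m-1)(q-1).$$
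Since $m$ is odd, $r_c\ge1$ for all $c$. This forces $r_c=1$ for all $c$. So a subspace of $W$ on which $B_c$ vanishes has dimension at most $1+(m-1)/2$.
\end{proof}

Following \cite{BGMN}, for $\delta\in L$ and an $\F_q$-subspace $\mX\le L$ we set
$$U_\delta(\mX)=\{(x,x^q+\delta x^{q^{m-1}}):x\in\mX\}.$$
Write $w(x,y)=xy^q-x^qy$. The determinant of the vectors corresponding to $x$ and $y$ is
\begin{equation}\label{Eq:det}
w(x,y)-\delta\,w(x,y)^{q^{m-1}}.
\end{equation}

\begin{proposition}\label{Prop:isotropic}
If $\NN_{q^m/q}(\delta)=1$, then $U_\delta(\mX)$ is isotropic.
\end{proposition}
\begin{proof}
By Hilbert's Theorem 90 there is $c\in L^*$ with $c=(c\delta)^q$. By \eqref{Eq:det}, the values of $B_c$ on $U_\delta(\mX)$ are $\Tr_{q^m/q}\big((c-(c\delta)^q)\,w(x,y)\big)=0$.
\end{proof}

As $m-1\ge(m+3)/2$ for $m\geq5$, the two propositions give the following.

\begin{corollary}\label{Cor:problem}
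Let $m\ge5$ be odd, let $\NN_{q^m/q}(\delta)=1$, and let $\mX$ be a hyperplane of $L$. If $U_\delta(\mX)$ is scattered, then it is maximally scattered.
\end{corollary}

It remains to find a scattered isotropic subspace of dimension $(m+3)/2$.

\begin{proposition}\label{Prop:existence}
Let $m\ge5$ be odd. There is a subspace $\mX\le L$ of dimension $(m+3)/2$ such that $U_1(\mX)$ is scattered.
\end{proposition}
\begin{proof}
Call a two-dimensional subspace $\langle x,y\rangle\le L$ a \emph{bad plane} if $w(x,y)\in\F_q$. By \eqref{Eq:det}, $U_1(\mX)$ is scattered if and only if $\mX$ contains no bad plane. The kernel of $w(x,\cdot)$ is $\F_qx$ for $x\neq0$, so distinct bad planes intersect trivially.

Each plane $\langle x,y\rangle$ determines the class of $w(x,y)$ in $L^*/\F_q^*$, a group of order $\theta=(q^m-1)/(q-1)$. Multiplying the plane by $\lambda$ multiplies this class by $\lambda^{q+1}$. Since $m$ is odd, $\gcd(q+1,\theta)=1$. So all classes occur equally often, and the proportion of bad planes is $1/\theta$.

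Put $s=(m+5)/2\le m$. The average number of bad planes in an $s$-dimensional subspace of $L$ is
$$\frac1\theta\binom s2_q=\frac{(q^s-1)(q^{s-1}-1)}{(q^2-1)(q^m-1)}\le\frac{q^4}{q^2-1}<q^2+2.$$
Fix an $s$-dimensional subspace $S$ containing $b\le q^2+1$ bad planes. We claim that some hyperplane of $S$ contains none of them.

Suppose not. Let $Z$ be the number of bad planes of $S$ killed by a uniformly random linear functional on $S$. Then $1\le Z\le b$, and
$$\mathbb E\,Z=b/q^2,\qquad\mathbb E\,Z(Z-1)=b(b-1)/q^4.$$
Therefore
$$0\le\mathbb E\,(Z-1)(b-Z)=\frac{b(q^2-1)}{q^4}\,(b-q^2-1).$$
It follows that $b=q^2+1$, and that a functional which kills two of the bad planes kills them all. Hence they all lie in the four-dimensional sum $T$ of two of them.

The images of these planes in $U_1(T)$ lie on distinct $L$-lines. Choose coordinates in $L^2$ so that three of these lines are spanned by $(1,0)$, $(0,1)$ and $(1,1)$. Then $U_1(T)=A\times A$ for a two-dimensional subspace $A\le L$. Every further plane has the form $\{(a,\mu a):a\in A\}$ with $\mu A=A$. As $b>q+1$, some such $\mu$ is not in $\F_q$. It then has degree two over $\F_q$, which is impossible for odd $m$.
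\end{proof}

Propositions \ref{Prop:obstruction}, \ref{Prop:isotropic} and \ref{Prop:existence} give our first main result.

\begin{thm}\label{Th:odd}
Let $q$ be any prime power and let $m\ge5$ be odd. There is a scattered subspace of $\F_{q^m}^2$ of dimension $(m+3)/2$ which lies in no maximum scattered subspace. Consequently there is a non-extendable $[n,2]_{q^m/q}$ MRD code for some $n$ with $(m+3)/2\le n\le m-1$.
\end{thm}

\section{MRD codes of maximum length under base field extension}

In this section we attach to an MRD code of length $m$ a determinantal hypersurface without rational points, as Menichetti \cite{Men} did for semifields. The absence of points produces a Frobenius splitting; compare \cite{Knu}. We first restrict the Galois action on compatible ideals. Related bounds on the number of compatible ideals are due to Schwede and Tucker \cite{ST}.

\begin{lemma}\label{Lem:orbits}
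Let $R=K[z^{(1)},\ldots,z^{(s)}]$, where each $z^{(j)}$ is a block of $k$ variables, and grade $R$ by $\mathbb Z^s$. Let $\Delta\in R$ be homogeneous of degree $(k,\ldots,k)$ with coefficients in $L$. Assume that the map $\varphi$ of \eqref{Eq:phi} satisfies $\varphi(1)\ne0$. If $\ell>k$ is prime, then the $\Gal(K/L)$-orbit of a homogeneous compatible prime of $R$ has size coprime to $\ell$.
\end{lemma}
\begin{proof}
Let $S$ be the Sylow pro-$\ell$ subgroup of $\Gal(K/L)$. It permutes the homogeneous compatible primes, with orbits of $\ell$-power size. We must show that it fixes them all.

The map $\varphi$ sends elements of degree $e\in\mathbb Z^s$ to elements of degree $e/p$, or to zero. So it preserves each subring $R_j=K[z^{(1)},\ldots,z^{(j)}]$. We prove the assertion for $R_j$ by induction on $j$, the case $j=0$ being trivial.

Suppose that $S$ moves a homogeneous compatible prime $\fp$ of $R_j$. By induction, $S$ fixes $\fq=\fp\cap R_{j-1}$. Choose $\fp$ maximal among the moved homogeneous compatible primes lying over $\fq$. Let $\fp=\fp_1,\ldots,\fp_h$ be its $S$-orbit, so that $h\ge\ell$. The ideals
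$$J_a=\fp_a+\bigcap_{b\ne a}\fp_b$$
are homogeneous and compatible, hence radical. By homogeneity they are contained in the prime $\fq R_j+(z^{(j)})$.

Let $\fb$ be a minimal prime of $J_1$ contained in this prime. It is homogeneous and compatible, lies over $\fq$, and strictly contains $\fp_1$. By maximality it is fixed by $S$. Hence it is a minimal prime of every $J_a$.

The local ring $A=(R_j/\fq R_j)_\fb$ is a localization of a polynomial ring in $k$ variables over a field. So its maximal ideal $\fm$ satisfies $\dim\fm/\fm^2\le k$. We have $J_aA=\fm$ and $\fp_aA\ne\fm$. By Nakayama's lemma there are elements
$$g_a\in\bigcap_{b\ne a}\fp_bA,\qquad g_a\notin\fp_aA+\fm^2.$$
Reducing a linear relation modulo $\fp_aA+\fm^2$ shows that $g_1,\ldots,g_h$ are independent in $\fm/\fm^2$. Thus $\ell\le h\le k$, a contradiction.
\end{proof}

\begin{thm}\label{Th:stable}
Let $2\le k\le m-2$ and let $q$ be large. Every $[m,k]_{q^m/q}$ MRD code is $\ell$-stable for every prime $\ell>k$ not dividing $m$.
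\end{thm}
\begin{proof}
Let $U\le L^k$ be the span of the columns of a generator matrix. Let $G$ be the Grassmannian of $k$-subspaces of the $\F_q$-space $L$, and let $N=k(m-k)$. For $c=(c_1,\ldots,c_k)\in L^k$, let $\Delta(c)$ be the determinant, with respect to fixed $\F_q$-bases, of the map
$$U^k\longrightarrow L^k,\qquad(u_1,\ldots,u_k)\longmapsto\sum_jc_ju_j.$$
This is a polynomial over $\F_q$ in the coordinates of $c$, and $\Delta(cg)=\det(g)^m\Delta(c)$ for $g\in\GL_k$. So $\Delta$ is a section of $\mathcal O_G(m)=\omega_G^{-1}$. Let $Y$ be its zero scheme.

A nonzero element of $C\otimes_{\F_q}U$, with $C\in G(\F_q)$, can be written as $\sum_{j\le r}c_j\otimes u_j$ with $r\le k$ and both families independent over $\F_q$. Since $U$ is $(k-1)$-scattered, $\sum c_ju_j\ne0$. Hence $Y(\F_q)=\emptyset$.

Suppose that the code is not $\ell$-stable. Then there is a nontrivial relation $\sum_{j\le k}c_ju_j=0$, where the $u_j\in U\otimes\F_{q^\ell}$ are independent over $\F_{q^\ell}$ and $c_j\in L\otimes\F_{q^\ell}$. Any $k$-dimensional $\F_{q^\ell}$-subspace $C$ containing the $c_j$ is a point of $Y(\F_{q^\ell})$. We fix such a point and derive a contradiction.

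\medskip\noindent\textbf{Step 1: $\varphi(1)\ne0$.}
Consider the sequence $0\to\omega_G\to\mathcal O_G\to\mathcal O_Y\to0$. It shows that the only nonzero cohomology groups of $\mathcal O_Y$ are $H^0=\F_q$ and $H^{N-1}\cong H^N(G,\omega_G)$, both of dimension one. Since $Y(\F_q)=\emptyset$, (F5) shows that the $q$-Frobenius is nonzero on $H^{N-1}$. Hence so is the $p$-Frobenius. On $H^N(G,\omega_G)$ the latter acts by $\eta\mapsto\Delta^{p-1}\eta^p$. This map is Serre dual to the action on $H^0(G,\mathcal O_G)$ of the map $\varphi$ of (F6). So $\varphi(1)\ne0$.

\medskip\noindent\textbf{Step 2: a subvariety fixed by $\sigma^\ell$.}
Let $Z_1$ be an irreducible component of $Y_K$ through $C$. As long as $\sigma^\ell Z_j\ne Z_j$, let $Z_{j+1}$ be a component through $C$ of $Z_j\cap\sigma^\ell Z_j$. After at most $N$ steps we reach an irreducible variety $Z\subseteq Y_K$ with $\sigma^\ell Z=Z$. By (F2) its degree is bounded in terms of $m$. By (F6) it is compatible.

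For $\lambda$ in the torus $T=(L\otimes K)^*$ we have
\begin{equation}\label{Eq:torus}
\Delta(\lambda c)=\NN(\lambda)^k\Delta(c),
\end{equation}
where $\NN$ is the norm of $L\otimes K$ over $K$. So $T$ preserves $Y$. Being connected and defined over $\F_q$, it preserves each $Z_j$.

\medskip\noindent\textbf{Step 3: $Z$ is fixed by $\sigma$.}
Identify $L\otimes K$ with $K^m$ by $x\otimes a\mapsto(ax^{q^i})_i$. This identification is defined over $L$. Points of $G$ become row spaces of $k\times m$ matrices, and $T$ acts by scaling the columns. Choose a standard affine chart meeting $Z$. Its coordinates are the entries of $m-k$ columns, which we take as blocks.

By \eqref{Eq:torus}, on this chart $\Delta$ is homogeneous of degree $(k,\ldots,k)$, with coefficients in $L$. The ideal of $Z$ is a homogeneous compatible prime. If $\sigma Z\ne Z$, then the orbit of $Z$ under $\sigma$ has size $\ell$. Since $\ell\nmid m$, so has its orbit under $\sigma^m$. This contradicts Lemma \ref{Lem:orbits}.

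\medskip
Thus $Z$ is absolutely irreducible, defined over $\F_q$ and of bounded degree. By (F1) it has an $\F_q$-rational point, contrary to $Y(\F_q)=\emptyset$.
\end{proof}

\section{Non-extendable MRD codes over large fields}\label{Sec:large}

We now construct short MRD codes which are not $\ell$-stable. The notation is that of Section \ref{Sec:Grass}.

\begin{lemma}\label{Lem:general}
Let $n\ge5$, $2\le k\le n-2$ and $1\le j\le\min(N-1,\kappa)$. For general $P_1,\ldots,P_j\in G$, the variety $V=H_{P_1}\cap\cdots\cap H_{P_j}$ is irreducible of dimension $N-j$. Moreover, $V\subseteq H_P$ only if $P\in\{P_1,\ldots,P_j\}$.
\end{lemma}
\begin{proof}
The variety $I=\{(\Gamma,P_1,\ldots,P_j):P_a\in H_\Gamma\text{ for all }a\}$ is irreducible of dimension $N+j(N-1)$. It maps onto $G^j$, and the general fibre $V$ has pure dimension $N-j$.

Project $I\times_{G^j}I$ to the pairs $(\Gamma,\Gamma')$. The fibres are $(H_\Gamma\cap H_{\Gamma'})^j$. On the open $\GL_n$-orbit of pairs, $H_\Gamma\cap H_{\Gamma'}$ is a Richardson variety, hence irreducible \cite{Ric}. So the preimage of this orbit is irreducible, of dimension $2N+j(N-2)$. The preimage of the other pairs with $\Gamma\ne\Gamma'$ has smaller dimension, because $H_\Gamma\cap H_{\Gamma'}$ still has codimension two. The preimage of the diagonal has smaller dimension, because $j<N$. If $V$ were reducible, $I\times_{G^j}I$ would have two components of dimension $2N+j(N-2)$. So $V$ is irreducible.

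The map $I\to G^j$ is smooth at any point where the $H_{P_a}$ meet transversally, and such points exist. Thus the scheme $V$ is generically reduced. The homogeneous coordinate ring of $G$ is Cohen--Macaulay \cite{Hoc}, so its quotient by the $j$ linear forms defining $V$ is a domain. Hence $V\subseteq H_P$ implies that $P$ lies in the linear span of $P_1,\ldots,P_j$ in Pl\"ucker space.

Finally, $P_1,\ldots,P_j$ lie on a general linear space $\Lambda$ of dimension $\kappa$. The set $\Lambda\cap G$ is a general hyperplane section of a smooth irreducible nondegenerate curve in $\PP^{\kappa+1}$. By (F4), any $j+1\le\kappa+1$ of its points are independent. So $P$ is one of the $P_a$.
\end{proof}

The final count in the next proof is in the spirit of \cite{NHRR}.

\begin{proposition}\label{Prop:unstable}
Let $q$ be large and let $\ell$ be a prime not dividing $m$. In each of the following cases there is an $[n,k]_{q^m/q}$ MRD code which is not $\ell$-stable:
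\begin{enumerate}[(a)]
\item $n\geq5$, $2\le k\le n-2$, $N<m$ and $\ell\le\min(N-1,\kappa)$;
\item $n=\ell=5$, $k\in\{2,3\}$ and $m\ge6$.
\end{enumerate}
\end{proposition}
\begin{proof}
It suffices to find an absolutely irreducible variety $V\subseteq G$ over $\F_q$, of bounded degree and of dimension $s\ge1$, with these properties:
\begin{itemize}
\item $V\subseteq H_{P_0}$ for some $P_0\in G(\F_{q^\ell})$;
\item the sets $V\cap H_P$, $P\in G(\F_q)$, are proper subsets of $V$, and there are $O(q^{m-1})$ of them.
\end{itemize}
Indeed, by (F1) these subsets cover only $O(q^{ms-1})$ of the $(1+o(1))q^{ms}$ points of $V(L)$. Any remaining point $\C$ is an MRD code with $P_0\in X(\C)$.

In case (a), choose $P_0\in G(\F_{q^\ell})$ whose $\ell$ conjugates are distinct and satisfy the conclusion of Lemma \ref{Lem:general}. Take $V=\bigcap_aH_{\sigma^aP_0}$, and note that $|G(\F_q)|=O(q^N)$.

In case (b), we may assume $k=2$ by duality. Take a basis $(e_i)_{i\in\mathbb Z/5}$ of $K^5$ with $\sigma e_i=e_{i+1}$. Let $y_{ij}$ be the linear form on Pl\"ucker space defined by $e_i\wedge e_j$, and let $P_0=\langle e_0,e_1+e_4\rangle$. The intersection of the conjugates of $H_{P_0}$ is given by
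$$y_{01}=y_{12}=y_{23}=y_{34}=y_{40}.$$
Let $V$ be the closure of the part of this intersection where all $y_{ij}$, $i\neq j$, are nonzero. Normalize $y_{i,i+1}=1$ and put $a_i=y_{i-1,i+1}$. The Pl\"ucker relations read $a_ia_{i+1}=1-a_{i+3}$, so
$$(a_0,\ldots,a_4)=\Big(x,\ y,\ \frac{1-x}{1-xy},\ 1-xy,\ \frac{1-y}{1-xy}\Big).$$
Thus $V$ is an absolutely irreducible surface, stable under $\sigma$.

The functions $1,a_0,\ldots,a_4$ are linearly independent. So $V$ spans a $\PP^5$, and the linear forms vanishing on $V$ are given by the vectors $\sum c_i\,e_i\wedge e_{i+1}$ with $\sum c_i=0$. If such a vector is nonzero and fixed by $\sigma$, then all $c_i$ are nonzero, and it is not decomposable. Hence no $H_P$ with $P\in G(\F_q)$ contains $V$. The sets $V\cap H_P$ are cut out by rational hyperplanes of $\PP^5$, so there are $O(q^5)$ of them.
\end{proof}

For $k=2$ and even $m$, we can prescribe a much longer Frobenius orbit. The monodromy statement in the next proof is a special case of a theorem of Brooks, Mart\'in del Campo and Sottile \cite{BMS}. We include an argument because we also need the position of triples of solutions.

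\begin{proposition}\label{Prop:cycle}
Let $m=2t\ge8$ and $n=t+2$, let $\ell$ be a prime with $C_{t-1}<\ell<2C_{t-1}$, and let $q$ be large. There is an $[n,2]_{q^m/q}$ MRD code $\C$ with the following properties, where $\pi_i:K^n\to K^2$ is the image under $\sigma^i$ of a generator matrix.
\begin{enumerate}[(i)]
\item The $m$ divisors $H_{\sigma^i\C}$ meet transversally, in finitely many points.
\item The map $\sigma$ has an orbit of size $\ell$ on $X(\C)$.
\item Let $P_1,P_2,P_3\in X(\C)$ be distinct. Suppose that $u_a\in K^n$ and $v_i\in K^2$ satisfy $v_i\in\pi_i(u_a+P_a)$ for all $i$ and $a$. Then there is $u\in K^n$ with $v_i=\pi_i(u)$ for all $i$.
\end{enumerate}
\end{proposition}
\begin{proof}
Here $N=m$ and $\kappa=\binom t2\ge6$. Let $\mathcal Y_j$ be the variety of tuples $(\Gamma_0,\ldots,\Gamma_{m-1},P_1,\ldots,P_j)$ in which the $P_a$ are distinct points of $\bigcap_iH_{\Gamma_i}$. The variety $\mathcal Y_1$ is irreducible, and transversal intersections exist. So $\mathcal Y_1\to G^m$ is generically \'etale, of degree $d=C_t$.

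We claim that for $j\le6$ exactly one component of $\mathcal Y_j$ dominates $G^m$, and that it also dominates $G^j$. This is clear for $j=1$. Let $\mathcal Z$ be a component of $\mathcal Y_j$ dominating $G^m$, so that $\dim\mathcal Z=mN$. By induction, $P_1,\ldots,P_{j-1}$ are general at a general point of $\mathcal Z$. By Lemma \ref{Lem:general}, $V=\bigcap_{a\le j}H_{P_a}$ then has dimension $N-j$. The fibre of $\mathcal Z$ over $(P_1,\ldots,P_j)$ lies in $V^m$. So the image of $\mathcal Z$ in $G^j$ has dimension at least $mj=\dim G^j$. For general $P_a$ the variety $V^m$ is irreducible, which proves the claim. The monodromy group is therefore $6$-transitive, and so contains $A_d$ \cite{Cam}.

Next we check (iii) for a general point of $G^m$. By the claim, we may take $P_1,P_2,P_3$ general, and take the maps $\pi_i$ to represent independent general points of the irreducible variety $V=\bigcap_{a\le3}H_{P_a}$. Since $n\ge6$, we can write $K^n=P_1\oplus P_2\oplus P_3\oplus E$. A general $\pi$ from $V$ maps the $P_a$ onto three distinct lines. So we may write
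$$\pi|_{P_a}=\alpha_a(\cdot)z_a,\qquad z_1+z_2+z_3=0,\qquad[z_1,z_2]=1.$$
Here the nonzero functionals $\alpha_a$ and the map $\pi|_E$ are arbitrary.

We may add a common vector to $u_1,u_2,u_3$, and add an element of $P_a$ to $u_a$. This reduces the triple to
$$u_1=x_2+e_1,\quad u_2=x_3+e_2,\quad u_3=x_1,\qquad x_a\in P_a,\quad e_1,e_2\in E.$$
These triples form a space of dimension $2n-6<m$. The three affine lines $\pi(u_a+P_a)$ are concurrent if and only if $\sum_a[\pi(u_a),z_a]=0$, that is,
$$\alpha_1(x_1)+\alpha_2(x_2)+\alpha_3(x_3)=[\pi(e_1),z_1]+[\pi(e_2),z_2].$$
This is a linear condition on the triple, and no nonzero triple satisfies it for all $\pi$. So $m$ general maps $\pi_i$ force the triple to be zero. Then $v_i\in\pi_i(P_1)\cap\pi_i(P_2)=\{0\}$, which gives (iii).

Codes are the $\F_q$-points of the Weil restriction of $G$ from $L$ to $\F_q$, which is a form of $G^m$. We apply (F3) over a dense open subset on which (i) and (iii) hold. Since $d-\ell\ge C_t-2C_{t-1}\ge4$, the cycle types $(\ell,d-\ell)$ and $(\ell,2,d-\ell-2)$ have no fixed points. They have opposite parities, so one of them occurs for some code $\C$. This code is MRD and satisfies (ii).
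\end{proof}

A prime $\ell$ as in Proposition \ref{Prop:cycle} exists by Bertrand's postulate. It satisfies $\ell>t$, and so $\ell\nmid m$.

\begin{thm}\label{Th:even}
Let $m\ge6$ be even and let $q$ be large. There is a non-extendable $[m/2+2,2]_{q^m/q}$ MRD code. Hence the least dimension of a maximally scattered subspace of $\F_{q^m}^2$ is $m/2+1$ or $m/2+2$.
\end{thm}
\begin{proof}
For $m=6$, combine Proposition \ref{Prop:unstable}(b) with Theorem \ref{Th:stable}. Let $m=2t\ge8$, and let $n$, $\ell$ and $\C$ be as in Proposition \ref{Prop:cycle}. Suppose that adding a column to its generator matrix gives an MRD code $\C'$. We now write $\pi_i:K^{n+1}\to K^2$ for the extended maps, and we put $X'=X(\C')$. Then $X'\cap G(2,n)=X(\C)$.

Let $P_1,\ldots,P_\ell$ be the orbit in (ii). By (i), $X'$ is smooth of dimension two at each $P_a$, and every $\pi_i(P_a)$ is a line. Let $Y_a$ be the unique component of $X'$ through $P_a$. If $\sigma Y_1=Y_1$, then $Y_1$ has an $\F_q$-point by (F1), and $\C'$ is not MRD. So the surfaces $Y_1,\ldots,Y_\ell$ are distinct, and $\sigma^m$ permutes them transitively. On each of them we have rational maps $\tau_i:P\mapsto\pi_i(P)$ to $\PP^1$, which are defined over $L$.

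Suppose that some pair $(\tau_i,\tau_j)$ is dominant on one of the $Y_a$. It is then dominant on all of them. For general lines $\lambda,\mu\subset K^2$, the space $E'=\pi_i^{-1}(\lambda)\cap\pi_j^{-1}(\mu)$ has dimension $n-1$. Each $Y_a$ contributes an isolated point to $X'\cap G(2,E')$ which lies on no other component of $X'$. This linear section of $G(2,n-1)$ therefore has at least $\ell>C_{t-1}$ isolated points, contradicting (F2).

Hence $(\tau_0,\ldots,\tau_{m-1})$ has fibres of positive dimension on each $Y_a$. So for general $P\in Y_a$, the space
$$W_a=\{x\in K^{n+1}:\pi_i(x)\in\pi_i(P)\text{ for all }i\}$$
has dimension at least three. The variety $G(2,W_a)$ is contained in $X'$ and passes through $P$, so it equals $Y_a$. In particular $P_a\subset W_a$ and $\pi_i(W_a)=\pi_i(P_a)$.

As $X(\C)$ is finite, $W_a\not\subseteq K^n$. So $W_a$ contains $e-u_a$ for some $u_a\in K^n$, where $e$ is the last basis vector of $K^{n+1}$. Thus $\pi_i(e)\in\pi_i(u_a+P_a)$ for all $i$ and $a$. By (iii), there is $u\in K^n$ such that $e-u$ is killed by every $\pi_i$. But the map $(\pi_i)_i:K^{n+1}\to K^{2m}$ is injective, because the columns of the generator matrix of $\C'$ are independent over $\F_q$. This contradiction shows that $\C$ is non-extendable.

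The last assertion follows from the lower bound of \cite{BL}.
\end{proof}

We can now treat higher dimensions.

\begin{thm}\label{Th:allk}
Let $m\ge5$, $2\le k\le m/2$ and $(k,m)\ne(4,10),(5,14)$, and let $q$ be large. There is a non-extendable $[n,k]_{q^m/q}$ MRD code for some $n<m$.
\end{thm}
\begin{proof}
By Theorems \ref{Th:odd} and \ref{Th:even}, we may assume $k\ge3$. By Theorem \ref{Th:stable}, it suffices to find a $k$-dimensional MRD code which is not $\ell$-stable, for some prime $\ell>k$ not dividing $m$.

For $k=3$ and $6\le m\le9$, use Proposition \ref{Prop:unstable}(b). For $m=2k\ge8$, take the dual of the code in Proposition \ref{Prop:cycle}.

In the other cases $2k<m$. We apply Proposition \ref{Prop:unstable}(a) with $n=k+r$, where $r=\lfloor(m-1)/k\rfloor\ge2$. Then $N=kr$ satisfies $2m/3\le N<m$, and $\kappa\ge N-1$ whenever $N\ge9$.

For $m\ge17$, any prime $\ell$ with $m/2<\ell<2m/3$ will do. Such a prime exists for $m\ge50$ by Nagura's theorem, which gives a prime between $x$ and $6x/5$ for $x\ge25$ \cite{Nag}. For $17\le m<50$, one of $11,13,17,19,23,29$ works. For $m\le16$ we take:
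\begin{itemize}
\item $\ell=5$ if $k=4$ and $m\in\{9,11,12\}$, where $N=8$ and $\kappa=6$;
\item $\ell=7$ if $k=3$ and $m\in\{10,11,12\}$, or if $k=5$ and $m\in\{11,12,13,15\}$;
\item $\ell=11$ in the remaining cases, where $m\ge13$ and $N\ge12$.\qedhere
\end{itemize}
\end{proof}

\section{Concluding remarks and open problems}\label{Sec:final}

Together with \cite[Proposition 3.2]{BGMN}, our results show that two-dimensional non-extendable codes over $\F_{q^m}$ exist if and only if $m\ge5$. This is proved for all $q$ when $m$ is odd, and for all but finitely many $q$ when $m$ is even. The following questions remain open.

\begin{enumerate}[(i)]
\item Does the same statement hold for even $m$ and every $q$? The parity argument of Proposition \ref{Prop:obstruction} does not apply, and we have not made our bounds on $q$ explicit.
\item What is the least length of a two-dimensional non-extendable code? For $m=5$ it is $4$. For even $m\ge6$ and large $q$, Theorem \ref{Th:even} leaves two possible values. For odd $m\ge7$, we do not know whether the lower bound $(m+3)/2$ is attained.
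\item What happens for $(k,m)=(4,10),(5,14)$, and for $m/2<k\le m-3$? In the two exceptional cases, Proposition \ref{Prop:unstable} provides no admissible prime. Theorem \ref{Th:stable} applies to all these parameters, so for large $q$ one MRD code that is not $\ell$-stable, with $\ell>k$, would suffice.
\item Does Theorem \ref{Th:stable} hold for primes $\ell\le k$ not dividing $m$?
\end{enumerate}

\end{document}
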